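\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\RR}{{\mathbb R}}

\begin{document}

\title{Fast sources in always-connected networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study flooding in an undirected network on $n$ vertices that may change
arbitrarily from round to round but is connected in every round. Each
vertex reaches all others within $n-1$ rounds, and for a prescribed vertex
this cannot be improved. Using a weighted isoperimetric inequality for
trees, we prove that some vertex reaches all others in fewer than $9n/10$
rounds, and that a uniformly random vertex does so in fewer than $23n/24$
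rounds on average. No assumption is made on the degrees. Thus the bound
$n-1$ on the broadcast time is not asymptotically sharp, although it is
sharp for strongly connected directed networks. We do not determine the
optimal constant.
\end{abstract}

\maketitle

\section{Introduction and results}

Suppose that $n$ people attend a long conference. Every day certain pairs
of them talk, and each tells the other everything that he or she knew that
morning. The pairs change from day to day, but the conversations of any
single day form a connected graph. An organiser who has the entire schedule
in front of her wants to spread an announcement by telling it to just one
participant. How many days does she need?

Whomever she picks, at least one more person hears the announcement on
each day, so $n-1$ days suffice. If the graph is the same every day, then
she picks a centre of a spanning tree and needs only $\lfloor n/2 \rfloor$
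days. But today's centre may be tomorrow's leaf, and it is not clear that
in a changing network her freedom of choice is worth more than a few days.
We will show that it is always worth a constant fraction of $n$.

To make this precise, let $V$ be a set of $n \geq 2$ vertices and let
$G_1,G_2,\ldots$ be connected undirected graphs on $V$. For $X \subseteq V$
write $N_t[X]$ for the set consisting of $X$ and its neighbours in $G_t$.
The sets {\em flooded} from a vertex $x$ are
\[ F_0(x):=\{x\} \quad \text{and} \quad F_t(x):=N_t[F_{t-1}(x)], \]
and the {\em flooding time} $\tau(x)$ is the least $t$ with $F_t(x)=V$. The
{\em broadcast time} of the sequence is $\min_x \tau(x)$. Our main result
is the following.

\begin{thm} \label{thm:main}
Every sequence of connected undirected graphs on $n$ vertices has broadcast
time less than $9n/10$.
\end{thm}

Part of this gain is available without any knowledge of the schedule, as
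long as the schedule is fixed before the source is drawn.

\begin{thm} \label{thm:average}
For every sequence of connected undirected graphs on $n$ vertices, the
average of the flooding times $\tau(x),\ x \in V$ is less than $23n/24$.
\end{thm}

Theorem~\ref{thm:main} can also be phrased in terms of matrices.

\begin{cor} \label{cor:matrices}
Let $A_1,\ldots,A_T$ be irreducible non-negative $n \times n$ matrices with
positive diagonals and symmetric zero patterns. If $T \geq 9n/10$, then
$A_1 \cdots A_T$ has a positive row and a positive column.
\end{cor}

The symmetry is essential here. If every $G_t$ is the same directed cycle,
then all flooding times equal $n-1$.

\medskip
Our networks are the {\em $1$-interval connected} networks of Kuhn, Lynch,
and Oshman \cite{KLO10}, where the bound $\tau(x) \leq n-1$ can be found.
The worst-case broadcast time over various classes of trees was studied by
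Zeiner, Schwarz, and Schmid \cite{ZSS19}. For sequences of undirected paths
they obtain $\lceil (n-1)/2 \rceil$, and for sequences of rooted trees,
with all edges directed away from the root, they give the lower bound
$\lceil (3n-1)/2 \rceil-2$. El-Hayek, Henzinger, and Schmid \cite{EHS23}
proved the first linear upper bound for rooted trees, namely $\lceil
(1+\sqrt{2})n \rceil$. For undirected trees of arbitrary degree, or
equivalently for arbitrary connected graphs, we know of no earlier upper
bound $cn$ with $c<1$.

The count in \cite{EHS23} rests on the observation that every source known
to the root of a round makes progress in that round. We use a double count
of the same kind. In our setting, however, every source makes progress, and
the task is to find sources that gain {\em more} than one vertex. Vertices
of high degree are an obstacle to this, since a set with many boundary
edges may have a single neighbour. We get around it by replacing the root
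with a weight function on the tree, whose total mass is inversely
proportional, roughly, to the size of the flooded sets.

Theorem~\ref{thm:main} settles whether the bound $n-1$ is asymptotically
sharp, but it falls short of determining the worst-case broadcast time. A
fixed path shows that $9/10$ cannot be replaced by anything below $1/2$,
and we do not expect $9/10$ to be optimal.

The paper is organised as follows. In Section~\ref{sec:Prel} we record how
the flooded sets grow, forwards and backwards in time. In
Section~\ref{sec:Weights} we construct the weight functions.
Section~\ref{sec:Best} contains the proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:matrices}, and Section~\ref{sec:Random} that of
Theorem~\ref{thm:average}. Some questions are collected in
Section~\ref{sec:Open}.

\section{Preliminaries} \label{sec:Prel}

Replacing each $G_t$ by a spanning tree does not decrease any flooding
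time. So from now on we assume that all $G_t$ are trees.

For $0 \leq t<\tau(x)$ the set $F_t(x)$ is a non-empty proper subset of
$V$, and hence has a neighbour in $G_{t+1}$ outside itself. Therefore the
number
\[ e_t(x):=|F_{t+1}(x)|-|F_t(x)|-1 \]
is non-negative. We call
\[ e(x):=\sum_{t=0}^{\tau(x)-1} e_t(x) \]
the {\em excess} of $x$. A source is fast precisely when its excess is
large.

\begin{lm} \label{lm:Excess}
For every vertex $x$ we have $\tau(x)=n-1-e(x)$, and $|F_t(x)| \leq
t+1+e(x)$ for all $t \geq 0$.
\end{lm}

\begin{proof}
For $t \leq \tau(x)$ we have $|F_t(x)|=t+1+\sum_{s<t} e_s(x)$. This gives
the inequality for such $t$, and taking $t=\tau(x)$ gives the formula for
$\tau(x)$. For larger $t$ the right-hand side of the inequality exceeds
$n$.
\end{proof}

We also need the set
\[ K_t(v):=\{x \in V \mid v \in F_t(x)\} \]
of sources that $v$ has heard from after $t$ rounds. The following lemma is
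the undirected form of a standard backward argument; compare
\cite[Lemma~3.2]{EHS23}.

\begin{lm} \label{lm:Knowledge}
For every vertex $v$ and $0 \leq t \leq n-1$ we have $|K_t(v)| \geq t+1$.
\end{lm}

\begin{proof}
A vertex $x$ lies in $K_t(v)$ if and only if there is a sequence
$x=v_0,v_1,\ldots,v_t=v$ in which $v_{s-1}$ and $v_s$ are equal or adjacent
in $G_s$. Reading such sequences from right to left we find
\[ K_t(v)=N_1[N_2[\cdots N_t[\{v\}] \cdots]]. \]
Each of these $t$ operations enlarges its argument, unless that argument is
already $V$.
\end{proof}

\section{Weights on trees} \label{sec:Weights}

In this section $G$ is a single tree on $V$. For $F \subseteq V$ let $g(F)$
be the number of vertices outside $F$ that have a neighbour in $F$, and let
$b(F)$ be the number of edges with exactly one end in $F$. Although $g(F)$
can be much smaller than $b(F)$, we have the following bound.

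\begin{lm} \label{lm:Components}
Let $F$ be a non-empty proper subset of $V$, and let $F_1,\ldots,F_q$ be
the vertex sets of the components of the forest induced on $F$. Then
\[ g(F) \geq 1+\sum_{i=1}^q (b(F_i)-1). \]
\end{lm}

\begin{proof}
Let $r$ be the number of components of $G-F$. Each of them contains a
neighbour of $F$, so $g(F) \geq r$. Contracting each $F_i$ and each
component of $G-F$ to a point yields a tree with $q+r$ vertices and $\sum_i
b(F_i)$ edges. Hence $r=1-q+\sum_i b(F_i)$.
\end{proof}

For a function $\omega$ on $V$ we write $\omega(F):=\sum_{v \in F}
\omega(v)$. Let $h$ be an integer with $1 \leq h<n/2$. We call $\omega:V
\to \RR_{\geq 0}$ an {\em $h$-weight} on $G$ if
\[ g(F) \geq 1+\omega(F) \quad \text{for all } F \subseteq V \text{ with }
1 \leq |F| \leq h. \]
By Lemma~\ref{lm:Components}, a non-negative function $\omega$ is an
$h$-weight as soon as
\begin{equation} \label{eq:Connected}
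b(F) \geq 1+\omega(F) \quad \text{for all connected } F \text{ with }
1 \leq |F| \leq h.
\end{equation}

Recall that $G$ has a {\em centroid}, i.e., a vertex $c$ such that every
component of $G-c$ has at most $n/2$ vertices. This gives a first
$h$-weight.

\begin{lm} \label{lm:Centroid}
For $1 \leq h<n/2$, the function that equals $1$ at a centroid $c$ and $0$
elsewhere is an $h$-weight.
\end{lm}

\begin{proof}
We check \eqref{eq:Connected}. We always have $b(F) \geq 1$, which suffices
if $c \notin F$. If $c \in F$ and $b(F)=1$, then $V \setminus F$ is
connected and avoids $c$, so it has at most $n/2$ vertices. This
contradicts $|F|<n/2$.
\end{proof}

When $h$ is small one can do much better.

\begin{prop} \label{prop:Weight}
For $1 \leq h<n/2$ every tree on $V$ has an $h$-weight $\omega$ with
\[ \omega(V)=\max\{1,\ n/h-2\}. \]
\end{prop}

\begin{proof}
By Lemma~\ref{lm:Centroid} it suffices to find an $h$-weight of total mass
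$n/h-2$. Root the tree at a centroid $c$. The {\em core} $C$ is the set of
vertices that have at least $h$ descendants, where each vertex counts as
its own descendant. It contains $c$ and is closed under taking parents, so
it spans a subtree. The components of $G-C$ will be called {\em twigs}.
Each twig has fewer than $h$ vertices and is attached to a unique vertex of
the core. For $v \in C$ let $k(v)$ be the number of neighbours of $v$ in
$C$, and let $m(v)$ be $1$ plus the number of vertices in the twigs
attached to $v$. Define
\[ \omega(v):=\frac{m(v)}{h}+k(v)-2 \quad \text{for } v \in C, \]
and $\omega(v):=0$ for $v \notin C$. Since $m(C)=n$ and $k(C)=2|C|-2$, we
have $\omega(V)=n/h-2$.

Next we show that $\omega(v) \geq 0$ for $v \in C$. This is clear if $k(v)
\geq 2$. If $k(v)=0$, then $m(v)=n>2h$. If $k(v)=1$ and $v \neq c$, then
$v$ has no children in $C$, so $m(v)$ is the number of descendants of $v$,
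which is at least $h$. Finally, if $k(c)=1$, then $m(c)$ counts all
vertices outside one component of $G-c$, so $m(c) \geq n/2>h$.

It remains to check \eqref{eq:Connected}. Let $F$ be connected with $1 \leq
|F| \leq h$ and set $S:=F \cap C$. If $S$ is empty, then $\omega(F)=0$ and
we are done. Otherwise $S$, being an intersection of two subtrees, spans a
subtree. Hence the number of edges from $S$ to $C \setminus S$ equals
\[ k(S)-2(|S|-1). \]
Let $j$ be the number of twigs that are attached to $S$ and are not
contained in $F$. Each of these twigs contains the outer end of an edge
leaving $F$, and none of those edges lies in the core. The set $S$ and the
other twigs attached to $S$ are contained in $F$, so that
\[ m(S) \leq |F|+jh \leq (j+1)h. \]
Adding up the two kinds of edges we obtain
\[ b(F) \geq k(S)-2|S|+2+j \geq k(S)-2|S|+1+\frac{m(S)}{h}=1+\omega(F), \]
as required.
\end{proof}

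\begin{ex}
Let $G$ consist of $\ell \geq 3$ paths with $h-1$ vertices each, all joined
at one end to a further vertex $c$, where $h \geq 3$. A leg $L$ has
$g(L)=1$, so every $h$-weight vanishes on the legs. Moreover, $g(L \cup
\{c\})=\ell-1$, so the weight of $c$ is at most $\ell-2$. Since $n/h$ tends
to $\ell$ as $h$ grows, the term $n/h-2$ in Proposition~\ref{prop:Weight}
is asymptotically sharp for these trees. \hfill $\diamondsuit$
\end{ex}

\section{The best source} \label{sec:Best}

If all sources are slow, then all flooded sets stay small for a long time.
The weights of the previous section are then large, and they force many of
these sets to grow quickly. We now turn this into a contradiction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $d:=1+\max_x e(x)$. By Lemma~\ref{lm:Excess} the broadcast time equals
$n-d$, so we have to show that $d>n/10$. Suppose, on the contrary, that $d
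\leq n/10$. Write
\[ W(u):=\max\{1,\ 1/u-2\} \quad \text{for } u>0, \]
and note that $W$ is non-increasing.

Let $h$ be an integer with $d \leq h<n/2$, and put $t:=h-d$. By
Lemma~\ref{lm:Excess} we have $|F_t(x)| \leq h$ for every $x$, and in
particular $t<\tau(x)$. Proposition~\ref{prop:Weight} gives an $h$-weight
$\omega$ on $G_{t+1}$ of total mass $W(h/n)$. Then $e_t(x) \geq
\omega(F_t(x))$ for all $x$. We sum over $x$, interchange the order of
summation, and apply Lemma~\ref{lm:Knowledge}:
\begin{equation} \label{eq:Count}
\sum_{x \in V} e_t(x) \geq \sum_{x \in V} \omega(F_t(x))
=\sum_{v \in V} \omega(v)\,|K_t(v)| \geq (h-d+1)\,W(h/n).
\end{equation}
The last step uses that $\omega$ is non-negative. By the monotonicity of
$W$, the right-hand side of \eqref{eq:Count} is at least
\[ \int_h^{h+1} (s-d)\,W(s/n)\,ds. \]
Distinct values of $h$ correspond to distinct rounds, and the intervals
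$[h,h+1]$ cover $[d,n/2]$. Hence
\[ nd>\sum_{x \in V} e(x) \geq \int_d^{n/2} (s-d)\,W(s/n)\,ds
\geq n^2 \int_{1/10}^{1/2} \Bigl(u-\frac{1}{10}\Bigr) W(u)\,du, \]
where in the last inequality we used $d \leq n/10$. The last integral
equals
\begin{align*}
&\int_{1/10}^{1/3} \Bigl(u-\frac{1}{10}\Bigr)\Bigl(\frac{1}{u}-2\Bigr)\,du
+\int_{1/3}^{1/2} \Bigl(u-\frac{1}{10}\Bigr)\,du\\
&\qquad =\Bigl(\frac{161}{900}-\frac{1}{10}\ln\frac{10}{3}\Bigr)
+\frac{19}{360}
=\frac{139}{600}-\frac{1}{10}\ln\frac{10}{3}.
\end{align*}
Since $\ln(10/3)<5/4$, this exceeds $64/600>1/10$. Thus $d>n/10$, contrary
to our assumption.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matrices}]
Let $G_t$ be the graph on $\{1,\ldots,n\}$ whose edges are the positions of
the positive off-diagonal entries of $A_t$. It is undirected and connected.
Extend $G_1,\ldots,G_T$ to an infinite sequence of connected graphs in any
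way. As the diagonals are positive, the $(x,v)$-entry of $A_1 \cdots A_T$
is positive if and only if $v \in F_T(x)$. So Theorem~\ref{thm:main} yields
a positive row. The same argument applied to $A_T^\top \cdots A_1^\top$
yields a positive column.
\end{proof}

\begin{re}
Lemmas~\ref{lm:Excess} and~\ref{lm:Knowledge} have evident analogues for
strongly connected directed graphs. What fails there is
Lemma~\ref{lm:Centroid}: in a directed cycle every vertex has just one
out-neighbour, so the only weight is the zero function.
\end{re}

\section{A random source} \label{sec:Random}

To bound the average flooding time we can no longer assume that all flooded
sets are small. Instead we set aside the sources whose excess is large, and
apply the count to the remaining ones. Here the weight of
Lemma~\ref{lm:Centroid} suffices.

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Let $Y$ be the set of vertices $x$ with $e(x)>n/6$, and put $y:=|Y|$. Let
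$j$ be an integer with $1 \leq j<n/3$. For $x \notin Y$,
Lemma~\ref{lm:Excess} gives $|F_{j-1}(x)| \leq j+n/6<n/2$. Let $c$ be a
centroid of $G_j$. By Lemma~\ref{lm:Knowledge} there are at least $j-y$
vertices $x \notin Y$ with $c \in F_{j-1}(x)$, and by
Lemma~\ref{lm:Centroid} each of them has $e_{j-1}(x) \geq 1$. Write
$a_+:=\max\{a,0\}$ and $z:=n/3-1-y$. Summing over $j$ and adding the
contribution of $Y$ we find
\[ \sum_{x \in V} e(x) \geq \frac{ny}{6}+\sum_{1 \leq j<n/3} (j-y)_+
\geq \frac{ny}{6}+\frac{z_+^2}{2}
=\frac{n^2}{18}-\frac{n}{6}+\Bigl(\frac{z_+^2}{2}-\frac{nz}{6}\Bigr). \]
The expression in parentheses is at least $-n^2/72$ for every real $z$.
Hence the average excess is at least $n/24-1/6$. By Lemma~\ref{lm:Excess}
the average flooding time is then at most $23n/24-5/6$.
\end{proof}

\section{Open questions} \label{sec:Open}

Let $B(n)$ be the largest broadcast time of a sequence of connected
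undirected graphs on $n$ vertices. We have shown that $B(n)<9n/10$, and the
main remaining problem is the following.

\begin{que}
Does $B(n)/n$ converge, and if so, what is its limit?
\end{que}

Our count uses only those rounds in which the flooded sets have fewer than
$n/2$ vertices. It also credits each vertex with no more than $t+1$ known
sources after $t$ rounds, whereas in a fixed path most vertices know about
twice as many when $t$ is small. Both points suggest that there is
considerable room for improvement.

For a fixed path the average flooding time is $3n/4+O(1)$. This leads to a
second question.

\begin{que}
Is there a constant $c>3/4$ such that, for infinitely many $n$, some
sequence of connected undirected graphs on $n$ vertices has average
flooding time at least $cn$?
\end{que}

\end{document}
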